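\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}C^{*}(\Lambda)}
\newcommand{\Per}{\operatorname{Per}}

\title{KMS states on the Toeplitz algebras of finite graphs of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a finite higher-rank graph whose rank may be infinite, or more generally whose degrees lie in the positive cone of a countable lattice-ordered abelian group. Every functor $y:\Lambda\to\R$ defines a one-parameter group on the Toeplitz algebra of $\Lambda$. We list its extremal $\beta$-KMS states explicitly, for all $\Lambda$, $y$ and $\beta\in\R$. The list is read off from the graph by comparing Euler products of spectral radii and testing series over the colours for convergence. In finite rank we recover Christensen's theorem. In infinite rank the periodicity groups can change at every temperature: each increasing family of subgroups of a countable free abelian group occurs for a graph with one vertex.
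\end{abstract}

\section{Introduction}

On the Toeplitz algebra of a finite higher-rank graph, the KMS states of a gauge dynamics are governed by Perron--Frobenius theory. On algebras built from the multiplicative monoid of positive integers, which is free abelian of infinite rank, they are governed by Euler products, and new states can appear where a series begins to converge \cite{BC,LS}. Finite graphs with infinitely many colours combine the two mechanisms.

The KMS states on the Cuntz--Krieger algebra of a strongly connected finite $k$-graph were found in \cite{aHLRS}, and in \cite{FGLP} for dynamics given by functors. An algorithm for a class of reducible graphs appears in \cite{FaHR}. Christensen \cite[Theorem 6.3]{C2} then treated the Toeplitz algebra of every finite $k$-graph. He showed that an extremal KMS state is given by a component satisfying explicit spectral conditions and a character of its periodicity group. Two hypotheses remain in his theorem besides finiteness of the graph:
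\begin{enumerate}
\item The degrees lie in $\N^{k}$ with $k<\infty$.
\item The energy of a path depends only on its degree.
\end{enumerate}
Without them, general theory still tells us what must be computed. By \cite{ALN,C1,N2} one needs the extreme solutions of an infinite system of linear inequalities, and for each of them the almost sure isotropy group of a measure on the path space. Those results compute neither. The computation in \cite{C2}, like its extension to product systems in \cite{K}, decomposes a state one colour at a time and then inverts a finite product of matrices. In infinite rank this product may diverge. A state can then be of Gibbs type in every single colour and still give no mass to the finite paths.

We remove both hypotheses, the first being the substantial one. Here is the answer for rank $k\leq\infty$. Give a path $\lambda$ the weight $e^{-\beta y(\lambda)}$, let $B_j$ be the weighted vertex matrix of colour $j$, and let $\rho_{D,j}$ be its spectral radius on a strongly connected component $D$. Only components with all $\rho_{D,j}\leq1$ contribute. For such a component, call a sequence $(h_j)$ summable if
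\[
\sum_j\frac{|h_j|}{1-\rho_{D,j}}<\infty .
\]
\begin{itemize}
\item The component $D$ contributes exactly when its partial Euler products $\prod_j(1-\rho_{D,j})^{-1}$ dominate those of each component in its closure, and a summability condition on edges holds in the case of a tie (Definition \ref{d:sub}).
\item Join $v,v'\in D$ when $(B_j(v,v'))_j$ is not summable. Each resulting block gives one extremal gauge-invariant state, computed by a matrix Euler product (Theorem \ref{t:gauge} and Proposition \ref{p:euler}).
\item The extremal KMS states over a block correspond to the characters of a group. It consists of those $g$, supported on the colours with $\rho_{D,j}=1$, for which the weight of the paths violating $g$-periodicity in colour $j$ is summable (Theorem \ref{t:main}).
\end{itemize}
We prove this for degrees in any countable lattice-ordered abelian group, where the sum over colours becomes a supremum over disjoint families. In finite rank a graph has only finitely many periodicity groups. Theorem \ref{t:real} shows that in infinite rank every increasing family of groups, indexed by $\beta$, can occur.

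Section \ref{s:back} fixes notation and quotes the groupoid results we need. Section \ref{s:lin} contains two lemmas on commuting matrices, and Section \ref{s:meas} translates measures into vectors. The gauge-invariant states are classified in Section \ref{s:gauge} and the remaining ones in Section \ref{s:per}. Section \ref{s:ex} gives examples and the comparison with \cite{C2}.

The overall plan follows \cite{C2}, and Section \ref{s:meas} is essentially a concrete form of a reduction in \cite{ALN}. Quotients of Euler products were used to prove ergodicity for the Bost--Connes system in \cite{N1}. Section \ref{s:per} uses the dual graph construction of \cite{APS}. The new contributions are the solution of the inequalities, the formula for the periodicity groups, and Theorem \ref{t:real}.

\section{Background}\label{s:back}

\subsection*{Degrees and colours}
Throughout, $G$ is a countable abelian group with a translation-invariant lattice order, and $P=\{g\in G:g\geq0\}$. Put $g^{\pm}=(\pm g)\vee0$ and $|g|=g^{+}+g^{-}$. Elements $p,q\in P$ are \emph{disjoint} if $p\wedge q=0$. We use the following standard facts \cite[Chapter XIII]{B}. The lattice $G$ is distributive. The join of pairwise disjoint elements is their sum. Two decompositions of an element as a sum in $P$ have a common refinement. If $a\leq b$, then $(b\vee g)-(a\vee g)$ and $(b\wedge g)-(a\wedge g)$ are at most $b-a$.

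Fix a set $K\subseteq P\setminus\{0\}$ which generates $P$ and contains $q$ whenever $0<q\leq p\in K$. One can always take $K=P\setminus\{0\}$. Let $\F$ be the collection of finite subsets of $K$ with pairwise disjoint elements. We speak of \emph{rank} $k\leq\infty$ when $P$ is the free abelian monoid on $k$ generators $e_j$. In that case we take $K=\{e_j\}$, so that $\F$ consists of all finite sets of colours.

\subsection*{Graphs and their Toeplitz algebras}
A \emph{$P$-graph} \cite{BSV} is a countable category $\Lambda$ with a functor $d:\Lambda\to P$ such that each path of degree $p+q$ factors uniquely as $\mu\nu$ with $d(\mu)=p$ and $d(\nu)=q$. We write $r,s$ for range and source, and $\lambda(p,q)$ for the segment of $\lambda$ between degrees $p\leq q$. We always assume that $\Lambda$ is \emph{finite}, meaning that each $\Lambda^{p}=d^{-1}(p)$ is finite. Sources and sinks are allowed.

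The Toeplitz algebra $\TC$ is universal for partial isometries $S_\lambda$ such that the $S_v$, $v\in\Lambda^0$, are orthogonal projections, $S_\mu S_\nu=S_{\mu\nu}$ when $s(\mu)=r(\nu)$, and $S_\mu^*S_\nu=\sum S_\eta S_\zeta^*$. Here the sum runs over the pairs with $\mu\eta=\nu\zeta\in\Lambda^{d(\mu)\vee d(\nu)}$. The gauge action of $\xi\in\widehat G$ multiplies $S_\lambda$ by $\xi(d(\lambda))$.

Fix a functor $y:\Lambda\to\R$ and $\beta\in\R$. Let $\alpha^y_t(S_\lambda)=e^{ity(\lambda)}S_\lambda$. A state $\omega$ is $\beta$-KMS if $\omega(ab)=\omega(b\,\alpha^y_{i\beta}(a))$ for analytic $a,b$. Set
\[
w(\lambda)=e^{-\beta y(\lambda)},\qquad B^p(v,v')=\sum_{\lambda\in v\Lambda^pv'}w(\lambda).
\]
Unique factorisation gives $B^{p+q}=B^pB^q$.

\subsection*{The path groupoid and its KMS states}
Let $\Lambda^*$ be the set of non-empty $x\subseteq\Lambda$ which contain the initial segments of their elements, and in which any two elements have a common extension. The set $d(x)\subseteq P$ is hereditary and closed under $\vee$, and $x$ contains exactly one path $x(0,p)$ of each degree $p\in d(x)$. As a subset of $\{0,1\}^\Lambda$, the space $\Lambda^*$ is compact. The cylinders $Z(\lambda)=\{x:\lambda\in x\}$ are clopen. Concatenation $z\mapsto\lambda z$ is a homeomorphism $Z(s(\lambda))\to Z(\lambda)$, whose inverse is the shift $\sigma^{d(\lambda)}$.

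By \cite[Theorem 6.3]{S} (see also \cite[Theorem 6.6]{J}), $\TC$ is the $C^*$-algebra of the Hausdorff \'etale groupoid
\[
\G=\{(\lambda z,\,d(\lambda)-d(\mu),\,\mu z): s(\lambda)=s(\mu),\ z\in Z(s(\lambda))\},
\]
and $\alpha^y$ comes from the cocycle with values $y(\lambda)-y(\mu)$. Call a finite signed Borel measure $m$ on $\Lambda^*$ \emph{conformal} if $m(\lambda Y)=w(\lambda)m(Y)$ for all $\lambda$ and all Borel sets $Y\subseteq Z(s(\lambda))$. The following is \cite[Lemmas 3.1 and 4.1, Theorem 5.2]{C1}, which build on \cite{N2}, applied to $\G$. It is stated there for $\beta\neq0$, but we may replace $(\beta,y)$ by $(1,\beta y)$.

\begin{thm}\label{t:quoted}
Restriction to $C(\Lambda^*)$ identifies the gauge-invariant $\beta$-KMS states with the conformal probability measures. An extremal $\beta$-KMS state restricts to an extremal conformal probability measure. For each such measure $m$ there is a subgroup $H(m)\subseteq G$ equal to $\{g:(x,g,x)\in\G\}$ for almost every $x$. The map sending $\xi\in\widehat{H(m)}$ to
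\[
f\mapsto\int\sum_{g\in H(m)}f(x,g,x)\xi(g)\,dm(x),\qquad f\in C_c(\G),
\]
is a homeomorphism onto the set of extremal $\beta$-KMS states restricting to $m$.
\end{thm}

\section{Approximate eigenvectors of commuting matrices}\label{s:lin}

Fix a homomorphism $\rho$ from $P$ to the multiplicative monoid $[0,1]$. Call $p$ \emph{critical} if $\rho(p)=1$, and let $\F_\rho$ consist of the $F\in\F$ without critical elements. The letter $c$ denotes positive constants which may change from line to line.

\begin{defn}
A function $h$ from $K$ to a finite-dimensional normed space is \emph{$\rho$-summable}, or just \emph{summable}, if it vanishes at the critical elements and
\[
\sup_{F\in\F_\rho}\ \sum_{p\in F}\frac{\|h(p)\|}{1-\rho(p)}<\infty .
\]
\end{defn}

In this section $B^p$, $p\in K$, are arbitrary commuting non-negative matrices over a finite set $X$. Put
\begin{gather*}
\HH(B)=\{f\in\R^X: p\mapsto(B^p-\rho(p))f\text{ is summable}\},\\
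\Delta_F=\prod_{p\in F}(1-B^p),\qquad \delta_F=\prod_{p\in F}(1-\rho(p))\qquad(F\in\F).
\end{gather*}
For non-critical $p$ and for $F\in\F_\rho$ put
\[
L_p=\frac{\rho(p)-B^p}{1-\rho(p)},\qquad R_F=\delta_F^{-1}\Delta_F=\prod_{p\in F}(1+L_p).
\]
The space $\HH(B)$ is invariant under every $B^p$. On this space $B^p=1$ for critical $p$, and $\sum_{p\in F}\|L_p\|$ is bounded in $F$. Hence the operators $R_F$ are uniformly bounded on $\HH(B)$.

\begin{lemma}\label{l:form}
Suppose that $B^p\kappa\leq\rho(p)\kappa$ and $\ell B^p\leq\rho(p)\ell$ for all $p\in K$, where $\kappa$ is a strictly positive column and $\ell$ a strictly positive row. Set
\[
\langle f,f'\rangle=\sum_v\ell_v\kappa_v^{-1}f_v\overline{f'_v},\qquad \mathcal E_p(f)=\operatorname{Re}\langle(\rho(p)-B^p)f,f\rangle .
\]
Then $\mathcal E_p\geq0$, and $\|R_Ff\|\geq\|f\|$ for all $f$ and $F\in\F_\rho$. For $f\in\R^X$ the following are equivalent.
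\begin{enumerate}
\item[(a)] $f\in\HH(B)$.
\item[(b)] $p\mapsto\mathcal E_p(f)$ is summable.
\item[(c)] $f_v/\kappa_v=f_{v'}/\kappa_{v'}$ whenever $p\mapsto B^p(v,v')$ is not summable, and $f_v=0$ whenever $p\mapsto(\rho(p)\kappa-B^p\kappa)_v$ is not summable.
\item[(d)] $\|\Delta_Ff\|\leq c\,\delta_F$ for some $c$ and all $F\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We allow complex $f$ and write $\HH$ for the complexification of $\HH(B)$. After conjugating by a diagonal matrix we may assume that $\kappa$ is the constant vector $\mathbf 1$. The vectors $a_p=\rho(p)\mathbf 1-B^p\mathbf 1$ and $a_p^*=\rho(p)\ell-\ell B^p$ are non-negative, and
\begin{align*}
2\mathcal E_p(f)&=\sum_{v,v'}\ell_vB^p(v,v')|f_v-f_{v'}|^2+\sum_v(\ell_va_p(v)+a^*_p(v))|f_v|^2,\\
((\rho(p)-B^p)f)_v&=\sum_{v'}B^p(v,v')(f_v-f_{v'})+a_p(v)f_v .
\end{align*}
The first identity gives $\mathcal E_p\geq0$, and hence $\|(1+L_p)f\|\geq\|f\|$. It also gives (b)$\Rightarrow$(c). The second gives (c)$\Rightarrow$(a). Clearly (a)$\Rightarrow$(b), and (a)$\Rightarrow$(d) follows from the remarks before the lemma.

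The adjoints of the $B^p$ satisfy the same hypotheses and have the same forms $\mathcal E_p$. So they define the same space $\HH$, and therefore $\HH^\perp$ is invariant under the $B^p$. The vectors satisfying (d) form an invariant subspace containing $\HH$. If it were larger, its intersection with $\HH^\perp$ would contain a common unit eigenvector $f$, say $B^pf=\chi(p)f$. For critical $p$, (d) gives $\chi(p)=1$ and so $\mathcal E_p(f)=0$. For $F\in\F_\rho$ it gives
\[
c\geq\prod_{p\in F}\frac{|1-\chi(p)|}{1-\rho(p)}\geq\prod_{p\in F}\Big(1+\frac{\mathcal E_p(f)}{1-\rho(p)}\Big)\geq\sum_{p\in F}\frac{\mathcal E_p(f)}{1-\rho(p)} .
\]
Thus $f\in\HH$, a contradiction.
\end{proof}

For reducible graphs there need not be such vectors $\kappa$ and $\ell$. There we use the next lemma.

\begin{lemma}\label{l:dom}
Suppose that $p\mapsto B^p$ extends to a monoid homomorphism on $P$. Suppose also that for some $0<a\leq1$ the spectral radius of $B^p$ is at most $1-a(1-\rho(p))$ for all $p\in K$. Then there are a norm on $\HH(B)$, a homomorphism $\tau:P\to[0,1]$ and a constant $c$ such that
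\[
\|B^q|_{\HH(B)}\|\leq\tau(q)\quad(q\in P),\qquad \delta_F\leq c\prod_{p\in F}(1-\tau(p))\quad(F\in\F).
\]
\end{lemma}

\begin{proof}
Restrict all operators to the complexification of $\HH(B)$, and choose a basis in which they are upper triangular. The off-diagonal entries of $B^p$ are those of $B^p-\rho(p)$, so they are $O(1-\rho(p))$ uniformly in $p\in K$. After rescaling the basis, the Euclidean operator norm satisfies $\|B^p\|\leq1-\frac a2(1-\rho(p))$. Hence
\[
\|B^p\|\leq\rho(p)+\epsilon(p)(1-\rho(p)),\qquad \epsilon(p)=\min\{\|L_p\|,1-a/2\},
\]
where $\epsilon(p)=0$ for critical $p$.

Let $\tau(q)$ be the supremum of $\prod_i\|B^{p_i}\|$ over all decompositions $q=\sum_ip_i$ with $p_i\in K$. Then $\|B^q\|\leq\tau(q)\leq1$. Refining a decomposition can only increase the product, and any decomposition of $q+q'$ refines to a decomposition of $q$ together with one of $q'$. So $\tau$ is a homomorphism.

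For $\epsilon,t,t'\in[0,1]$ we have
\[
(t+\epsilon(1-t))(t'+\epsilon(1-t'))\leq tt'+\epsilon(1-tt').
\]
For $p\in K$ this yields $1-\tau(p)\geq(1-\bar\epsilon(p))(1-\rho(p))$, where $\bar\epsilon(p)=\sup_{0<p'\leq p}\epsilon(p')$. Decreasing the members of a disjoint family keeps them disjoint, so $\sum_{p\in F}\bar\epsilon(p)$ is bounded on $\F$. As $\bar\epsilon\leq1-a/2$, the products $\prod_{p\in F}(1-\bar\epsilon(p))$ are bounded away from zero.
\end{proof}

\section{Conformal measures and sub-invariant vectors}\label{s:meas}

We return to the matrices $B^p$ of the graph $\Lambda$. A \emph{grid} is a finite sublattice $\Gamma\subseteq P$ containing $0$ such that $q'-q\in K$ whenever $q'$ covers $q$ in $\Gamma$. For $q\in\Gamma$ put
\[
F_\Gamma(q)=\{q'-q: q'\text{ covers }q\text{ in }\Gamma\}.
\]
Distinct covers of $q$ have meet $q$, so $F_\Gamma(q)\in\F$.

\begin{lemma}\label{l:grid}
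Every finite subset of $P$ lies in a grid.
\end{lemma}

\begin{proof}
Choose a chain $0=u_0<\dots<u_n$ with steps in $K$ which ends at an upper bound of the set. The set and the chain generate a sublattice $\Gamma$, which is finite by distributivity. Suppose that $q'$ covers $q$. The elements $q_i=q\vee(q'\wedge u_i)$ of $\Gamma$ increase from $q$ to $q'$. So for some $i$ we have $q'-q=q_i-q_{i-1}\leq u_i-u_{i-1}$, and hence $q'-q\in K$.
\end{proof}

An intersection of two cylinders is a finite disjoint union of cylinders, so the functions $1_{Z(\lambda)}$ span the locally constant functions on $\Lambda^*$. They are linearly independent: evaluate a relation at the set of initial segments of a minimal path occurring in it. Each $\psi\in\R^{\Lambda^0}$ therefore defines a finitely additive function $m_\psi$ on the clopen sets, with $m_\psi(Z(\lambda))=w(\lambda)\psi_{s(\lambda)}$. For $F\in\F$ let
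\[
Z(\lambda;F)=\{x\in Z(\lambda): d(\lambda)+p\notin d(x)\text{ for all }p\in F\}.
\]
The join of a subset of $F$ is its sum, so inclusion--exclusion gives
\begin{equation}\label{e:cell}
m_\psi(Z(\lambda;F))=w(\lambda)(\Delta_F\psi)_{s(\lambda)} .
\end{equation}

The \emph{cells} of a grid $\Gamma$ are the sets $Z(\lambda;F_\Gamma(d(\lambda)))$ with $d(\lambda)\in\Gamma$. They are the fibres of the map $x\mapsto x(0,\max(\Gamma\cap d(x)))$, so they partition $\Lambda^*$. By Lemma \ref{l:grid}, each clopen set is a union of cells of every sufficiently large grid. Thus $m_\psi$ extends to a finite signed measure exactly when the sum of $|m_\psi|$ over the cells is bounded independently of the grid. The extension is conformal, as one checks on cylinders.

The same computation applies to the one-vertex graph $P$, with $w$ replaced by any homomorphism $\tau:P\to[0,1]$. Summing over the cells gives
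\begin{equation}\label{e:one}
\sum_{q\in\Gamma}\tau(q)\prod_{p\in F_\Gamma(q)}(1-\tau(p))=1 .
\end{equation}

Let $\Sub(\Lambda)$ be the cone of \emph{sub-invariant} vectors, namely those $\psi$ with $\Delta_F\psi\geq0$ for all $F\in\F$, including $F=\emptyset$.

\begin{prop}\label{p:cone}
The map $\psi\mapsto m_\psi$ is a bijection from $\Sub(\Lambda)$ onto the positive conformal measures. The cone $\Sub(\Lambda)$ is generated by finitely many linearly independent vectors whose measures are mutually singular.
\end{prop}

\begin{proof}
A conformal measure $m$ equals $m_\psi$ for $\psi_v=m(Z(v))$, so the first claim follows from \eqref{e:cell}. The homeomorphisms $z\mapsto\lambda z$ respect Jordan decompositions. Hence the conformal signed measures form a finite-dimensional vector sublattice of the space of measures, and such a sublattice has a basis of pairwise disjoint positive elements.
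\end{proof}

\section{The extremal gauge-invariant KMS states}\label{s:gauge}

Write $v\leq v'$ if $v\Lambda v'\neq\emptyset$. The classes of this preorder are the \emph{components}. The closure of a component $D$ is $\overline D=\{v:v\Lambda D\neq\emptyset\}$. The set $\Lambda_D=D\Lambda D$ is a finite $P$-graph whose matrices are the restrictions $B^p_D$. Vectors over subsets of $\Lambda^0$ are extended by zero when needed.

Fix a finite sum $A$ of matrices $B^q$ such that $A(v,v')>0$ whenever $v\leq v'$. Let $\kappa_D$ and $\ell_D$ be right and left Perron vectors of the strictly positive matrix $A_D$. Since $B_D^p$ commutes with $A_D$,
\[
B^p_D\kappa_D=\rho_D(p)\kappa_D,\qquad \ell_DB^p_D=\rho_D(p)\ell_D,
\]
where $\rho_D(p)$ is the spectral radius of $B_D^p$. In particular $\rho_D$ is a homomorphism.

\begin{defn}\label{d:sub}
Let $D$ be a component with $\rho_D\leq1$. Join $v,v'\in D$ when $p\mapsto B^p(v,v')$ is not $\rho_D$-summable. The classes of the equivalence relation so generated are the \emph{blocks} of $D$. We call $D$ \emph{subharmonic} if $\rho_D\leq1$ and every component $E\subseteq\overline D$ satisfies:
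\begin{enumerate}
\item[(1)] There is $c>0$ with $\prod_{p\in F}(1-\rho_E(p))\geq c\prod_{p\in F}(1-\rho_D(p))$ for all $F\in\F$.
\item[(2)] If $\rho_E-\rho_D$ is $\rho_D$-summable, then so is $p\mapsto B^p(v,v')$ for all $v\in E$ and $v'\in\overline D\setminus E$.
\end{enumerate}
We write $\mathcal C_y(\beta)$ for the set of all blocks of subharmonic components.
\end{defn}

When $D$ is fixed we write $\rho,\kappa,\ell$ for $\rho_D,\kappa_D,\ell_D$ and use the notation of Section \ref{s:lin}. If $\rho\leq1$, Lemma \ref{l:form} shows that $\HH_D:=\HH(B_D)$ has as a basis the restrictions $\kappa1_C$ of $\kappa$ to the blocks $C$. We first solve the inequalities on $D$ alone.

\begin{prop}\label{p:irr}
Let $D$ be a component with $\rho\leq1$. In the compact closure of $\{R_F|_{\HH_D}:F\in\F_\rho\}$, formed from $B_D$, choose $R$ with $|\det R|$ maximal. Then $R$ is invertible, and the extreme rays of $\Sub(\Lambda_D)$ are spanned by the vectors
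\[
\phi^C=R^{-1}(\kappa1_C),\qquad C\text{ a block of }D .
\]
Moreover $\sum_C\phi^C=\kappa$. In rank $k\leq\infty$ one can take for $R$ the absolutely convergent product $\prod_j(1+L_{e_j})|_{\HH_D}$ over all non-critical colours.
\end{prop}

\begin{proof}
We work in $\Lambda_D$. If $\phi\in\Sub(\Lambda_D)$, then $\Delta_F\phi\geq0$ and $\ell\Delta_F\phi=\delta_F\,\ell\phi$. So $\phi\in\HH_D$ by Lemma \ref{l:form}(d). Conversely, if $f\in\HH_D$, then $|\Delta_Ff|\leq c\,\delta_F\kappa=c\,\Delta_F\kappa$, so $f+c\kappa$ is sub-invariant. Thus $\Sub(\Lambda_D)$ spans $\HH_D$. The number $n$ of its generators $\phi_1,\dots,\phi_n$ from Proposition \ref{p:cone} is therefore the number of blocks.

Let $a\neq b$. By mutual singularity, the sum of $\min(m_{\phi_a},m_{\phi_b})$ over the cells of a grid $\Gamma$ tends to $0$ as $\Gamma$ increases. Give the cell of $\lambda$ the extra weight $\ell_{r(\lambda)}$. By \eqref{e:cell} the weighted sum is
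\[
\sum_{q\in\Gamma}\rho(q)\,\delta_{F_\Gamma(q)}\ \ell\big(R_{F_\Gamma(q)}\phi_a\wedge R_{F_\Gamma(q)}\phi_b\big).
\]
Here terms with $\delta_{F_\Gamma(q)}=0$ are omitted, since their cells are null. By \eqref{e:one} this sum is an average. Adding over all pairs, we find $F_i\in\F_\rho$ with $R_{F_i}\phi_a\wedge R_{F_i}\phi_b\to0$ for all $a\neq b$.

Let $R_0$ be a cluster point of $R_{F_i}|_{\HH_D}$. The $n$ vectors $R_0\phi_a\in\HH_D$ are non-negative and disjointly supported. They are non-zero because $\ell R_F=\ell$. Hence they are positive multiples of the $n$ vectors $\kappa1_C$. So $R_0$ maps the simplex $\Pi=\{\phi\in\Sub(\Lambda_D):\ell\phi\leq1\}$ onto $\Pi'=\{f\in\HH_D:f\geq0,\ \ell f\leq1\}$. Every $R_F$ maps $\Pi$ into $\Pi'$, and so does $R$. Since $|\det R|\geq|\det R_0|$, comparing volumes gives $R\Pi=\Pi'$. This identifies the extreme rays, and $R\kappa=\kappa$ gives their sum.

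In rank $k\leq\infty$ each factor $1+L_{e_j}$ is expansive by Lemma \ref{l:form}. So $|\det R_F|$ increases with $F$, and the full product attains the maximum.
\end{proof}

We fix $R$, taking the full product in rank $k\leq\infty$. Another choice could only permute the labels of the rays.

For $x\in\Lambda^*$, the components which meet $\{s(\lambda):\lambda\in x\}$ form a finite directed set, so one of them is largest. Let $N_D$ be the set of $x$ for which it is $D$. The sets $N_D$ form an invariant Borel partition of $\Lambda^*$. Moreover $N_D$ consists of the paths $\lambda z$ with $z$ in the closed subset $\Lambda_D^*$ of $\Lambda^*$. So a conformal signed measure concentrated on $N_D$ is determined by its restriction to $\Lambda_D^*$, and is positive if that restriction is positive. It remains to decide when the extension from $\Lambda_D^*$ to $N_D$ is finite.

\begin{prop}\label{p:nec}
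Suppose that a non-zero positive conformal measure is concentrated on $N_D$. Then $D$ is subharmonic. Furthermore, on the invariant subspace $\R^{\overline D}$ the series $\sum_nB^{np}$ converges for non-critical $p\in K$, and the matrices $B^q$, $q\in P$, and $R_F^{-1}$, $F\in\F_\rho$, are uniformly bounded.
\end{prop}

\begin{proof}
The vector $\psi$ of the measure is supported on $\overline D$ and is non-zero on $D$. We work in $\R^{\overline D}$, where $\ell B^p=\rho(p)\ell$ and $B^p\kappa\geq\rho(p)\kappa$. We have $B^q\psi\leq\psi$ for all $q$, and $A\psi$ is strictly positive, so $\psi$ is strictly positive. Hence the $B^q$ are uniformly bounded, and $\rho_E\leq1$ for all $E\subseteq\overline D$.

Let $p\in K$ be non-critical. Then $f=(1-B^p)\psi\geq0$ and $\ell f>0$, so $Af$ is strictly positive. As $\sum_nB^{np}Af\leq A\psi$, the series $\sum_nB^{np}$ converges. Thus $T_F:=R_F^{-1}$ exists and is non-negative for $F\in\F_\rho$. Since $R_F\psi\geq0$ and $\ell R_F\psi=\ell\psi$, we have $AR_F\psi\geq c\mathbf 1$ with $c$ independent of $F$. Therefore $c\,T_F\mathbf 1\leq A\psi$, and the $T_F$ are uniformly bounded. The number $\prod_{p\in F}(1-\rho(p))/(1-\rho_E(p))$ is an eigenvalue of $T_F$. This proves (1) for $F\in\F_\rho$, and for other $F$ it follows from $\rho_E\leq1$.

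For (2), let $\rho_E-\rho$ be summable, $v\in E$ and $v'\in\overline D\setminus E$. Every $z\geq0$ satisfies
\begin{equation}\label{e:test}
\ell_E(B^p-\rho(p))z\geq(\rho_E(p)-\rho(p))\,\ell_Ez+(\ell_E)_v\,B^p(v,v')\,z_{v'} .
\end{equation}
If $p$ is critical, then $\rho_E(p)=1$, and taking $z=\psi$ gives $B^p(v,v')=0$. Now let $F=\{p_1,\dots,p_n\}\in\F_\rho$ and $F_i=\{p_1,\dots,p_i\}$. The vectors
\[
h_i=T_{F_i}\kappa-T_{F_{i-1}}\kappa=T_{F_i}(-L_{p_i}\kappa)
\]
are non-negative and sum to $T_F\kappa-\kappa$. Put $z=AT_F\kappa$. Then $z\geq A\kappa$, which is strictly positive, and $-L_{p_i}z=AT_{F\setminus F_i}h_i$. So $\|z\|$ and $\sum_i\|L_{p_i}z\|$ are bounded independently of $F$. Dividing \eqref{e:test} by $1-\rho(p)$ and summing over $F$ proves (2).
\end{proof}

\begin{prop}\label{p:suff}
Let $D$ be subharmonic and $\phi\in\Sub(\Lambda_D)$. Then the measure $m_\phi$ on $\Lambda_D^*$ extends to a finite positive conformal measure concentrated on $N_D$.
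\end{prop}

\begin{proof}
We again work in $\R^{\overline D}$, and put $\HH=\HH(B_{\overline D})$.

\emph{Step 1. Every $f\in\HH_D$ extends to a vector $\tilde f\in\HH$, and $\HH$ contains a strictly positive vector.}
Let $\mathcal A$ be the commutative algebra spanned by the $B^q$. Call a linear functional $\theta$ on $\mathcal A$ \emph{tame} if $p\mapsto\theta(B^p-\rho(p))$ is summable, and let $\mathcal N$ be the common kernel of the tame functionals. The image of $B^p-\rho(p)$ in $\mathcal A/\mathcal N$ is summable. This has two consequences. A vector annihilated by $\mathcal N$ lies in $\HH$. Also, the matrices
\begin{equation}\label{e:sums}
\sum_{p\in F}t_p(B^p-\rho(p)),\qquad F\in\F,\quad t_p\geq0,\quad t_p(1-\rho(p))\leq1,
\end{equation}
lie within a bounded distance of $\mathcal N$.

For $W\in\mathcal A$ and a component $E\subseteq\overline D$, define $\chi_E(W)$ by $W_E\kappa_E=\chi_E(W)\kappa_E$. Consider the finitely many functionals $-\chi_E$ and $W\mapsto W(v,v')$ for $v\neq v'$. Condition (1) gives $\rho_E\leq1$. Applied to families on which $\rho_E>\rho$, together with $1-t\leq e^{-t}$, it shows that $\max(\rho_E-\rho,0)$ is summable. So each of our functionals is bounded below on the matrices \eqref{e:sums}, and each one that is not tame is unbounded above on them.

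For each of our functionals that is not tame, choose a matrix \eqref{e:sums} on which it is very large. Add these matrices and pass to a nearest element $M$ of $\mathcal N$. Those of our functionals that are not tame are then positive on $M$, and the tame ones vanish on $M$. In particular the off-diagonal entries of $M$ are non-negative.

Let $U$ be the union of the components $E\subseteq\overline D$ for which $\rho_E-\rho$ is not summable. For $E\subseteq U$ we have $\chi_E(M)<0$, $e^{tM_E}\geq0$ for $t\geq0$, and $e^{tM_E}\kappa_E=e^{t\chi_E(M)}\kappa_E$. As $M_U$ is block triangular, all its eigenvalues have negative real part. Hence
\[
-M_U^{-1}=\int_0^\infty e^{tM_U}\,dt\geq0 .
\]

Let $W\in\mathcal N$, and let $z$ be supported on $D\cup U$ with $z|_D\in\HH_D$. We claim that $Wz\in\R^U$. If $E\not\subseteq U$, condition (2) gives $(Wz)|_E=W_E(z|_E)$. This vanishes for $E\neq D$ because $z|_E=0$. It vanishes for $E=D$ because its entries are tame functionals of $W$. This proves the claim.

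For $f\in\HH_D$ we may now set $\tilde f=f-M_U^{-1}Mf$, and then $M\tilde f=0$. For $W\in\mathcal N$ the vector $W\tilde f$ lies in $\R^U\cap\ker M=\{0\}$. So $\tilde f\in\HH$. Finally $M\kappa\geq0$, since it is supported on $U$, where only off-diagonal entries of $M$ contribute. Thus $\tilde\kappa\geq\kappa$, and $A\tilde\kappa\in\HH$ is strictly positive.

\emph{Step 2. Construction of the measure.}
The spectral radius of $B^p$ is $\max_E\rho_E(p)$, so by (1) Lemma \ref{l:dom} applies and gives a homomorphism $\tau$. Since $\HH$ contains a strictly positive vector, all entries of $B^q$ are at most $c\,\tau(q)$. Put $z=\tilde\phi$. By \eqref{e:cell}, Lemma \ref{l:dom} and \eqref{e:one}, the sum of $|m_z|$ over the cells of a grid $\Gamma$ is
\[
\sum_{q\in\Gamma}\big\|B^q\,|\Delta_{F_\Gamma(q)}z|\,\big\|_1\leq c\sum_{q\in\Gamma}\tau(q)\,\delta_{F_\Gamma(q)}\leq c' ,
\]
with $c'$ independent of $\Gamma$. So $m_z$ is a conformal signed measure. It vanishes identically on each $Z(\mu)$ with $s(\mu)\notin\overline D$. For $v\in D$ such cylinders cover $Z(v)\setminus\Lambda_D^*$. Hence $m_z$ restricts to $m_\phi$ on $\Lambda_D^*$, and its restriction to $N_D$ is the required positive measure.
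\end{proof}

For a block $C$ of a subharmonic component, let $\psi^C\in\Sub(\Lambda)$ be the vector of the extension of $m_{\phi^C}$. Put $m_C=m_{\psi^C}/\|\psi^C\|_1$. An extremal conformal measure is concentrated on a single $N_D$, so Propositions \ref{p:cone} and \ref{p:irr}--\ref{p:suff} give the following.

\begin{thm}\label{t:gauge}
The extremal conformal probability measures are the distinct measures $m_C$, $C\in\mathcal C_y(\beta)$. The gauge-invariant $\beta$-KMS states for $\alpha^y$ form a simplex with vertices
\[
S_\lambda S_\mu^*\mapsto\delta_{\lambda,\mu}\,e^{-\beta y(\lambda)}\,\psi^C_{s(\lambda)}/\|\psi^C\|_1,\qquad C\in\mathcal C_y(\beta).
\]
\end{thm}

The vector $\psi^C$ equals $\phi^C$ on $D$, and its other entries can be computed as well. Write $\Delta^D_F$ and $R_F^D$ for the operators formed from $B_D$.

\begin{prop}\label{p:euler}
As the grid $\Gamma$ increases, $\sum_{q\in\Gamma}B^q\Delta^D_{F_\Gamma(q)}\phi^C$ increases to $\psi^C$. In rank $k\leq\infty$ we have, in $\R^{\overline D}$,
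\[
\psi^C=\lim_{F,\,n}\ B^n\prod_{p\in F}(1-\rho(p))(1-B^p)^{-1}\,(\kappa1_C),
\]
where $F$ increases through the finite sets of non-critical colours and $n$ through the critical elements of $P$.
\end{prop}

\begin{proof}
By \eqref{e:cell}, the $v$-th entry of the first sum is the $m_{\psi^C}$-measure of the union of the cells whose path lies in $v\Lambda D$. These unions increase to $Z(v)\cap N_D$.

Now let the rank be $k\leq\infty$. For critical $n$ we have $B^n_D\phi^C=\phi^C$. So $n\in d(x)$ almost everywhere on $\Lambda_D^*$, and hence on $N_D$. By Proposition \ref{p:nec}, almost every $x$ has finite length $d_p(x)$ in each non-critical colour $p$. The initial segments of $x$ of degree $n+\sum_{p\in F}d_p(x)p$ are then cofinal in $x$, so their sources eventually lie in $D$. The set of $x\in Z(v)$ for which this source lies in $D$ has as its measure the $v$-th entry of
\[
\sum_{q\in\N^F}B^{n+q}\Delta_F^D\phi^C=B^nR_F^{-1}(R^D_F\phi^C).
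\]
This vector therefore tends to $\psi^C$. Finally $R_F^D\phi^C\to\kappa1_C$, and the matrices $B^nR_F^{-1}$ are uniformly bounded.
\end{proof}

\section{Periodicity and the remaining KMS states}\label{s:per}

By Theorem \ref{t:quoted} it remains to compute the groups $H(m_C)$. Let $g\in G$ and $p\in P$. Call a path $\lambda$ of degree $|g|+p$ \emph{$g$-periodic} if
\[
\lambda(g^+,g^++p)=\lambda(g^-,g^-+p).
\]

\begin{defn}
Let $C$ be a block of a subharmonic component $D$. Let $\varepsilon_{C,g}(p)$ be the sum of $w(\lambda)$ over the paths $\lambda\in D\Lambda^{|g|+p}C$ which are not $g$-periodic. Set
\[
\Per_\beta(C)=\{g\in G:\ \rho_D(|g|)=1\text{ and }\varepsilon_{C,g}\text{ is $\rho_D$-summable}\}.
\]
\end{defn}

\begin{prop}\label{p:per}
We have $H(m_C)=\Per_\beta(C)$. In particular $\Per_\beta(C)$ is a group.
\end{prop}

\begin{proof}
Both sets contain $0$, so fix $g\neq0$ and put $u=|g|$. We work in $\Lambda_D$ with the measure $m=m_{\phi^C}\leq m_\kappa$, and we say periodic for $g$-periodic. Choose $F_i\in\F_\rho$ with $R_{F_i}\to R$ on $\HH_D$, so that $R_{F_i}\phi^C\to\kappa1_C$.

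\emph{Step 1. Reduction to a set of periodic paths.}
Let $Y_0$ be the set of $x\in\Lambda_D^*$ with $u\in d(x)$ and $\sigma^{g^+}x=\sigma^{g^-}x$. For $x\in\Lambda_D^*$ we have $(x,g,x)\in\G$ exactly when some shift of $x$ lies in $Y_0$. Hence $g\in H(m_C)$ if and only if $m(Y_0)>0$.

For $x\in Y_0$ we have $g^++q\in d(x)$ if and only if $g^-+q\in d(x)$. So if $nu\in d(x)$ with $n\geq1$, then $d(x)$ contains $(n+1)g^+$ and $(n+1)g^-$, and hence their join $(n+1)u$. Thus $m(Y_0)\leq\rho(u)^n\|\kappa\|_1$ for every $n$. If $\rho(u)<1$, then $g$ lies in neither set, so assume that $\rho(u)=1$.

Let $Y$ be the set of $x$ with $u\in d(x)$ whose initial segments of degree at least $u$ are all periodic. Since $B^u\kappa=\kappa$, we have $d(x)+u\subseteq d(x)$ for $m_\kappa$-almost every $x$. For such $x$, membership of $Y_0$ and of $Y$ are equivalent. We must therefore show that $m(Y)>0$ if and only if $\varepsilon_{C,g}$ is summable.

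\emph{Step 2. Two families of matrices.}
Let $X=\Lambda_D^u$. For $\mu,\nu\in X$ let $\widehat B^p(\mu,\nu)$ be the sum of $w(\lambda(0,p))$ over the paths $\lambda\in\Lambda_D^{u+p}$ with $\lambda(0,u)=\mu$ and $\lambda(p,p+u)=\nu$. Let $Q^p(\mu,\nu)$ be the same sum taken over periodic $\lambda$ only. A path $\lambda$ of degree $u+p+q$ corresponds to the pair $\lambda(0,u+p)$, $\lambda(p,u+p+q)$, which overlap in an element of $X$. It is periodic exactly when both are. Hence $\widehat B^{p+q}=\widehat B^p\widehat B^q$ and $Q^{p+q}=Q^pQ^q$.

For $\phi\in\R^D$ put $\widehat\phi_\mu=w(\mu)\phi_{s(\mu)}$. The map $\phi\mapsto\widehat\phi$ intertwines $B^p$ and $\widehat B^p$. It is injective, because $\ell B^u=\ell$ shows that every vertex is the source of an element of $X$. The column $\widehat\kappa$ and the row $(\ell_{r(\mu)})_\mu$ are eigenvectors of $\widehat B^p$ with eigenvalue $\rho(p)$. As $Q^p\leq\widehat B^p$, Lemma \ref{l:form} applies to both families with the same inner product.

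If $f\in\HH(\widehat B)$, then $f=\widehat B^uf$, and this vector has the form $\widehat\phi$. So $\HH(\widehat B)$ is spanned by the vectors $\widehat{\kappa1_{C'}}$, where $C'$ runs over the blocks. By Lemma \ref{l:form}(c), $\HH(Q)$ is spanned by non-negative vectors. On these the form $\mathcal E_p$ of $\widehat B$ is at most that of $Q$, so $\HH(Q)\subseteq\HH(\widehat B)$. A non-negative $f\in\HH(\widehat B)$ lies in $\HH(Q)$ exactly when $(\widehat B^p-Q^p)f$ is summable. For $f=\widehat{\kappa1_{C'}}$ the $1$-norm of this vector is comparable to $\varepsilon_{C',g}(p)$. Writing $X_C=\{\mu\in X:s(\mu)\in C\}$, we conclude:
\begin{equation}\label{e:good}
\varepsilon_{C,g}\text{ is not summable}\iff\text{every }f\in\HH(Q)\text{ vanishes on }X_C .
\end{equation}

\emph{Step 3. From vectors to measures.}
Let $f\in\R^X$ vanish at the non-periodic elements of $X$. This holds for $f\in\HH(Q)$, since then $f=Q^uf$. Define a finitely additive function $n_f$ on the clopen subsets of $\{x:u\in d(x)\}$ as follows. For $\lambda$ of degree $u+p$, set
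\[
n_f(Z(\lambda))=w(\lambda(0,p))\,f_{\lambda(p,p+u)}
\]
if $\lambda$ is periodic, and $n_f(Z(\lambda))=0$ otherwise. Write $\Delta_F^Q$ and $R_F^Q$ for the operators formed from $Q$. As in \eqref{e:cell}, $n_f(Z(\lambda;F))$ is given by the same formula with $\Delta^Q_Ff$ in place of $f$. For $\phi\in\Sub(\Lambda_D)$, comparison with \eqref{e:cell} gives
\begin{equation}\label{e:compare}
|n_f|\leq m_\phi\iff|\Delta^Q_Ff|\leq\widehat{\Delta_F\phi}\ \text{ for all }F\in\F .
\end{equation}
When this holds, $n_f$ extends to a signed measure concentrated on $Y$.

\emph{Step 4. Conclusion.}
Suppose that $\varepsilon_{C,g}$ is not summable, and put $f_\mu=m(Z(\mu)\cap Y)$. By conformality $n_f$ is the restriction of $m$ to $Y$. So \eqref{e:compare} holds with $\phi=\phi^C$, and $f\in\HH(Q)$ by Lemma \ref{l:form}(d). The vectors $R^Q_{F_i}f$ vanish on $X_C$ by \eqref{e:good}. They tend to zero off $X_C$ by \eqref{e:compare}, because $R_{F_i}\phi^C\to\kappa1_C$. Since $\|R^Q_{F_i}f\|\geq\|f\|$, we get $f=0$, that is, $m(Y)=0$.

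Conversely, suppose that $m(Y)=0$, and let $f\in\HH(Q)$. By Lemma \ref{l:form}(d) and \eqref{e:compare} we have $|n_f|\leq c\,m_\kappa$. As $n_f$ is concentrated on $Y$, this improves to $|n_f|\leq c\,m_{\kappa-\phi^C}$. Since $R_{F_i}(\kappa-\phi^C)\to0$ on $C$, \eqref{e:compare} shows that $R^Q_{F_i}f\to0$ on $X_C$. The operators $R^Q_{F_i}$ on $\HH(Q)$ are uniformly bounded and expansive, so they have an invertible cluster point. Its range is all of $\HH(Q)$ and vanishes on $X_C$. By \eqref{e:good}, $\varepsilon_{C,g}$ is not summable.
\end{proof}

\begin{thm}\label{t:main}
Let $P$ be the positive cone of a countable lattice-ordered abelian group, $\Lambda$ a finite $P$-graph, $y:\Lambda\to\R$ a functor and $\beta\in\R$. The formula
\[
\omega_{C,\xi}(f)=\int_{\Lambda^*}\sum_{g\in\Per_\beta(C)}f(x,g,x)\,\xi(g)\,dm_C(x),\qquad f\in C_c(\G),
\]
defines a homeomorphism $(C,\xi)\mapsto\omega_{C,\xi}$ from
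\[
\bigsqcup_{C\in\mathcal C_y(\beta)}\widehat{\Per_\beta(C)}
\]
onto the set of extremal $\beta$-KMS states for $\alpha^y$ on $\TC$. Consequently the simplex of $\beta$-KMS states is affinely homeomorphic to the simplex of probability measures on this union of at most $|\Lambda^0|$ compact groups.
\end{thm}

\begin{proof}
Theorem \ref{t:quoted}, Theorem \ref{t:gauge} and Proposition \ref{p:per} give a continuous bijection. Distinct blocks are disjoint subsets of $\Lambda^0$, so the domain is compact and the bijection is a homeomorphism. The last claim holds for any Choquet simplex with compact extreme boundary.
\end{proof}

\section{Examples and relation to earlier results}\label{s:ex}

\subsection{Examples}
In the first example the blocks change with $\beta$ although no spectral radius passes through $1$.

\begin{example}\label{x:LS}
Let $P$ be the multiplicative monoid of positive integers, with the primes as colours. Let $\Lambda=P\times\Z/n\Z$, with $d(a,v)=a$, $s(a,v)=v$, $r(a,v)=av$ and $y(a,v)=\log a$. Take $\beta>0$. The components are the sets $D_e$ of elements of order $e$, for $e\mid n$. We have $\rho_{D_e}(p)=p^{-\beta}$ if $p\nmid e$, and $\rho_{D_e}(p)=0$ otherwise. No colour is critical, and only the primes dividing $n$ connect different components. So every component is subharmonic and every periodicity group is trivial.

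For $v\in D_e$ and $a$ prime to $e$, the function $p\mapsto B^p(av,v)$ is summable exactly when $\sum_{p\equiv a\ (\mathrm{mod}\ e)}p^{-\beta}<\infty$. By Dirichlet's theorem this means $\beta>1$. Hence there are $n$ extremal KMS states for $\beta>1$, and one for each divisor of $n$ for $0<\beta\leq1$.
\end{example}

\begin{example}
Let $G$ be a countable dense subgroup of $\R$ and $\pi:G\to V$ a surjection onto a finite group. Let $\Lambda=P\times V$, with $s(p,v)=v$, $r(p,v)=v+\pi(p)$ and $d(p,v)=y(p,v)=p$. Members of $\F$ have at most one element, so for $\beta>0$ summability means $h(p)=O(1-e^{-\beta p})$. Every fibre of $\pi$ contains arbitrarily small positive elements. Hence $V$ is a single block, and there is a unique $\beta$-KMS state for every $\beta>0$. The same construction with $G=\Z$ has $|V|$ extremal states.
\end{example}

We next determine how the periodicity group of a one-vertex graph can vary with $\beta$. We use only dynamics of the kind considered in \cite{C2}, namely $y(\lambda)=\sum_jr_jd(\lambda)_j$.

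\begin{thm}\label{t:real}
Let $H$ be the free abelian group on a countable set $I$, and let $(H_\beta)_{\beta>1}$ be a family of subgroups with $H_\beta\subseteq H_{\beta'}$ for $\beta\leq\beta'$. There are a finite graph of rank $k\leq\infty$ with one vertex $v$, whose colours include $I$, and numbers $r_j$, such that for every $\beta>1$ the component $\{v\}$ is subharmonic and $\Per_\beta(\{v\})=H_\beta$.

Conversely, if a finite one-vertex graph of rank $k\leq\infty$ with such a dynamics has $\beta$-KMS states for all $\beta>1$, then $\Per_\beta(\{v\})$ increases with $\beta$ on this interval.
\end{thm}

\begin{proof}
We begin with the converse. For each colour with $n_j\geq1$ edges we have $\rho(e_j)=n_je^{-\beta r_j}\leq1$ for all $\beta>1$, so $r_j\geq\log n_j\geq0$. Such a colour is critical exactly when $r_j=0$, independently of $\beta>1$. The terms of the series defining $\Per_\beta$ are non-increasing in $\beta$, which proves the claim.

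For the construction, let $\pi_j:H\to V_j$, $j\in J$, be countably many homomorphisms to finite abelian groups. Let $V_j^*$ be the free monoid on the set $V_j$, and let $h\in H$ act on it by adding $\pi_j(h)$ to every letter. The monoid
\[
\Lambda=\Big(\bigoplus_{j\in J}V_j^*\Big)\rtimes\bigoplus_{i\in I}\N
\]
is a finite one-vertex graph with colours $I\sqcup J$. Put $r_i=0$ for $i\in I$, and suppose that $|V_j|e^{-r_j}\leq1/2$ for $j\in J$. Then the critical colours are those in $I$. Let $g\in H$. The unique path of degree $|g|+e_i$ is $g$-periodic for $i\in I$. For $j\in J$, the two segments being compared in a path of degree $|g|+e_j$ are letters which differ by $\pi_j(g)$. Hence
\begin{equation}\label{e:real}
\Per_\beta(\{v\})=\Big\{g\in H:\sum_{j:\,\pi_j(g)\neq0}|V_j|e^{-\beta r_j}<\infty\Big\}.
\end{equation}

If $H_\beta=H$ for all $\beta$, take $J=\emptyset$. Otherwise enumerate $H=\{g_1,g_2,\dots\}$ and put $\beta_n=\sup(\{1\}\cup\{b>1:g_n\notin H_b\})$. Choose a sequence $(h_t,b_t)_{t\geq1}$ with $b_t>1$ and $h_t\in H\setminus H_{b_t}$ such that, whenever $g\notin H_\beta$, infinitely many $t$ satisfy $h_t=g$ and $b_t\geq\beta$. This is possible because each set $\{b:g\notin H_b\}$ has a countable cofinal subset.

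Finitely many elements of $H$ lie in a finitely generated direct summand, and finitely generated abelian groups are residually finite. So there is a homomorphism $\pi_t$ from $H$ to a finite abelian group $V_t$ with $\pi_t(h_t)\neq0$, which kills those $g_n$, $n\leq t$, that lie in $H_{b_t}$. Choose $r_t\geq t$ so large that $|V_t|e^{-r_t}\leq1/2$, and that $(\beta_n-b_t)r_t\geq t$ for all $n\leq t$ with $\beta_n>b_t$. Choose an integer $N_t$ with $1\leq N_t|V_t|e^{-b_tr_t}\leq2$. Let $J$ consist of $N_t$ colours with the data $(\pi_t,r_t)$ for each $t$. The series in \eqref{e:real} is then comparable to
\[
\sum_{t:\,\pi_t(g)\neq0}e^{-(\beta-b_t)r_t}.
\]

If $g\notin H_\beta$, infinitely many terms are at least $1$. Suppose instead that $g=g_n\in H_\beta$, so that $\beta\geq\beta_n$. If $t\geq n$ and $\pi_t(g)\neq0$, then $g\notin H_{b_t}$, whence $b_t\leq\beta_n$ and $b_t<\beta$. When $b_t<\beta_n$ the term is at most $e^{-t}$. When $b_t=\beta_n$ we have $\beta>\beta_n$, and the term is at most $e^{-(\beta-\beta_n)t}$. So the series converges.
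\end{proof}

For instance, take $I=\mathbb Q$ and let $H_\beta$ be generated by the $e_i$ with $i<\beta$. The stabiliser of an extremal $\beta$-KMS state in the gauge group is $H_\beta^\perp$, and it is different for every $\beta>1$.

\subsection{Relation to earlier results}
Suppose that $k<\infty$ and $y(\lambda)=\sum_jr_jd(\lambda)_j$. Let $D$ be subharmonic, and let $I$ and $J$ be its sets of critical and non-critical colours. A function is now summable exactly when it vanishes on $I$. The matrix $\sum_{i\in I}B_D^{e_i}$ has strictly positive left and right eigenvectors, so its graph has no edges between distinct strongly connected components. The blocks of $D$ are therefore the strongly connected components of $D$ for the colours in $I$.

We have $\Delta^D_J\phi^C=\delta_J\,\kappa1_C$. So $m_C$ gives positive, and hence full, measure to the set of paths which are infinite precisely in the colours of $I$ and eventually lie in $C$. By \cite[Theorem 5.9 and Lemma 6.2]{C2}, the extremal measure with this property is the one attached there to $C$. Thus $\mathcal C_y(\beta)$ is Christensen's set of $(I,\beta,r)$-subharmonic components, with $I$ varying. His group $\Per_I(C)$ equals $H(m_C)$, and hence equals $\Per_\beta(C)$. In this case Theorem \ref{t:main} is \cite[Theorem 6.3]{C2}.

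In Example \ref{x:LS} the sub-invariant vectors are the $\beta$-subconformal measures of Laca and Schulz that are supported on the $n$-th roots of unity. Our count for $0<\beta\leq1$ agrees with \cite[Theorem 5.9]{LS}.

\end{document}
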